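\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\smallskip\noindent{\em Step~#1:}}
\def\<{\langle}
\def\>{\rangle}
\renewcommand{\phi}{\varphi}

\title[Fusion systems in which every element is central up to conjugacy]{A characterization of the $p$-groups with a saturated fusion system in which every element is conjugate into the center}
\author{Claude}
\date{Autonomous unpublished manuscript}

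\begin{document}

\begin{abstract}
Let $\F$ be a saturated fusion system on a $p$-group $S$ in which every element is conjugate into $Z(S)$. We prove that $S$ is the direct product of an abelian group and of extraspecial groups of order $p^3$ and exponent $p$, and that $S$ is abelian unless $p\in\{3,5,7\}$. This extends a theorem of Henke from $p=2$ to all primes, and it proves the conjecture on transitive fusion systems. It also follows that for $p\geq 11$ a $p$-block has abelian defect groups if all its subsections are major.
\end{abstract}

\maketitle

\textit{\textbf{Keywords:} Saturated fusion systems, modular representation theory, finite groups}

\section{Introduction}

This paper determines the $p$-groups $S$ which carry a saturated fusion system $\F$ with the following property:
\begin{equation}\tag{Z}
\text{every element of $S$ is $\F$-conjugate to an element of $Z(S)$.}
\end{equation}
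Our reference for fusion systems is \cite{AKO}. Henke \cite{Henke} showed that (Z) forces $S$ to be abelian if $p=2$, and noted that this fails for $p=3,5,7$. Write $p^{1+2}_+$ for the extraspecial group of order $p^3$ and exponent $p$. Our main theorem covers all primes.

\begin{theorem}\label{main}
Let $\F$ be a saturated fusion system on a $p$-group $S$ which satisfies \textup{(Z)}. Then $S\cong A\times(p^{1+2}_+)^k$ with $A$ abelian and $k\geq 0$. If $p\notin\{3,5,7\}$, then $S$ is abelian.
\end{theorem}

The list is exact. For $p=3,5,7$ there is a saturated fusion system on $p^{1+2}_+$ in which all non-trivial elements are conjugate: that of $J_4$, that of $Th$, and an exotic system of Ruiz--Viruel \cite{RV}, respectively. Property (Z) passes to direct products.

For the fusion systems of finite groups, (Z) was studied by Camina--Herzog \cite{CH} for $p=2$, by Navarro--Tiep \cite{NT} for $p\geq7$, and by Navarro--Solomon--Tiep \cite{NST} and Brough \cite{Brough} for the remaining primes. The proofs for odd $p$ reduce to simple groups, so they do not apply to exotic systems.

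The earlier results known to us on abstract fusion systems at odd primes concern \emph{transitive} systems, in which all non-trivial elements are conjugate. The next statement is \cite[Conjecture~1.1]{HKKS}. It was proved for groups by K\"ulshammer--Navarro--Sambale--Tiep \cite{KNST}, for blocks by H\'ethelyi--Kessar--K\"ulshammer--Sambale \cite{HKKS}, and for some classes of $p$-groups in \cite{HKKS,Trans}.

\begin{corollary}\label{trans}
If $S$ carries a transitive saturated fusion system, then $S$ is elementary abelian, or $S\cong p^{1+2}_+$ and $p\in\{3,5,7\}$.
\end{corollary}

We turn to blocks. A subsection $(x,b)$ of a block $B$ is \emph{major} if $b$ and $B$ have the same defect. The case $p=2$ of the following corollary is due to Henke, and answered a question in \cite{KNST}.

\begin{corollary}\label{blocks}
Let $B$ be a $p$-block of a finite group such that all $B$-subsections are major. Then the defect groups of $B$ have the form given in Theorem~\ref{main}. In particular, they are abelian if $p\notin\{3,5,7\}$.
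\end{corollary}

We do not decide here whether non-abelian defect groups occur in Corollary~\ref{blocks} for $p=7$.

The proof of Theorem~\ref{main} looks at the maximal subgroups on which $Z(S)$ is not invariant under morphisms. In a minimal counterexample they are normal in $S$ and give natural $\SL_2(q)$-modules. We repeat this analysis along central series of $S$, and finally find an element which avoids all the subgroups obtained and so cannot be moved into $Z(S)$. Unlike Henke's argument, ours depends on the classification of finite simple groups. It enters through results on linear groups and on automorphisms of simple groups. Lemma~\ref{two} uses Baumann's argument \cite{Baumann}, and Lemma~\ref{chain} follows Grazian's treatment of pearls \cite{Grazian}.

\section{Proofs}

\subsection{Conventions and quoted results}

From now on $p$ is odd, and $q$ denotes a power of $p$. Maps are written on the right. We use the extension axiom and \cite[I.2.6(c)]{AKO} freely. We use Alperin's fusion theorem in the form that $\F$ is generated by $\Aut_\F(S)$ and the groups $O^{p'}(\Aut_\F(E))$ with $E$ essential. In particular, (Z) gives for each $x\in S$ a morphism on $C_S(x)$ which takes $x$ into $Z(S)$.

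Let $\A(P)$ be the set of abelian subgroups of maximal order of $P$, and put $J(P)=\<\A(P)\>$. If $A\in\A(P)$ normalizes an abelian subgroup $U\leq P$, then $|U:C_U(A)|\leq|A:C_A(U)|$. If $U$ is elementary abelian and $P$ has exponent $p$, then $A/C_A(U)$ is a best offender on $U$.

Fix a generator $\lambda$ of $\FF_q^\times$. An automorphism has \emph{weight} $k$ on a group of order $q$ if the group can be identified with $\FF_q$ so that the automorphism is multiplication by $\lambda^k$. A non-zero equivariant pairing of weights $k$ and $l$ into weight $m$ requires $kp^a+lp^b\equiv m\pmod{q-1}$ for some $a,b$. The phrase ``by weights'' refers to this.

Let $S$ have exponent $p$. Then $[x,y,\dots,y]\in\gamma_{p+1}(S)$ when $y$ is repeated $p-1$ times. Let $A$ be a normal section of $S$ which is abelian, or of class at most $3$ with $p\geq5$, viewed as a Lie ring. Then
\begin{equation}\label{jordan}
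(s-1)^{p-1}=0\ \text{ on $A$ for all $s\in S$,}
\end{equation}
this being the linear part of the identity $(sa)^p=1$.

We call a module \emph{short} if $p$-elements have only Jordan blocks of size less than $p$. On a short module, a $p$-element cannot permute direct summands non-trivially, and it is linear if it is semilinear. Similarly, suppose a finite group has Sylow $p$-subgroups of exponent $p\geq5$. Then its $p$-elements normalize all components of order divisible by $p$, and induce inner automorphisms on those of Lie type in characteristic $p$.

We quote the following results.

\begin{itemize}
\item[(Q1)] \cite[Theorem~4]{LP} A saturated fusion system $\F$ on $S$ is generated by $C_\F(\mho^1(Z(S)))$ and $N_\F(J(S))$.
\item[(Q2)] \cite[Theorem~1]{GLPST}, \cite[Appendix~1]{Liebeck} Let $G\leq\mathrm{GL}_d(p)$ be irreducible and primitive of order divisible by $p$, with all orbits on vectors of length prime to $p$. Then $G\leq\Gamma\mathrm{L}_1(p^d)$, or $G$ has a normal subgroup $\SL_n(q)$ or $\Sp_{2n}(q)$ acting naturally, or $p=3$ and $G$ has a normal subgroup $\SL_2(5)$ or $2^{1+4}.A_5$ ($d=4$), $L_2(11)$ or $M_{11}$ ($d=5$), or $\SL_2(13)$ ($d=6$).
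\item[(Q3)] \cite[Theorems~1 and~2]{MS}, \cite{JP} Let $p\geq5$, let $O_p(G)=1$, and let $W$ be a faithful $\FF_pG$-module. The subgroup $J$ generated by the best offenders is a central product of quasisimple classical groups in characteristic $p$. If $J$ is quasisimple of Lie rank one, then $J\cong\SL_2(q)$ and $[W,J]$ is natural. The non-trivial composition factors for $J$ and their duals, which include the natural modules for $\SL_n(q)$ and $\Sp_{2n}(q)$, have zero first cohomology. Hence $W=[W,J]\times C_W(J)$.
\item[(Q4)] \cite[Theorem~B]{HH} Suppose a linear transformation of order $p$ in characteristic $p$ normalizes a linear $p'$-group $B$ but does not centralize it. Then it has a Jordan block of size at least $p-1$, and of size $p$ if $B$ is abelian.
\item[(Q5)] (Blackburn, see \cite[III.14]{Huppert}) Let $N$ have maximal class and order $p^m$ with $5\leq m\leq p+1$, and put $\gamma_1=C_N(\gamma_2/\gamma_4)$. Then $[\gamma_i,\gamma_j]\leq\gamma_{i+j+1}Z(N)$ for all $i,j\geq1$. If $m$ is odd, or if $\gamma_1$ centralizes $Z_2(N)$, then $[\gamma_i,\gamma_j]\leq\gamma_{i+j+1}$.
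\end{itemize}

\begin{lemma}\label{hh}
Let $p\geq5$, and let $G$ have $O_p(G)=1$ and Sylow $p$-subgroups of exponent $p$. Suppose $O^{p'}(G)$ has a faithful $\FF_p$-module on which all Jordan blocks of $p$-elements have size at most $p-2$. Then $G$ has no composition factor of order $p$.
\end{lemma}

\begin{proof}
We may assume $G=O^{p'}(G)$. By (Q4), a $p$-element centralizes every $p'$-subgroup it normalizes. Suppose one induces an outer automorphism on a component $K$. Then $K$ is of Lie type in characteristic $r\neq p$. By the Frattini argument, some $p$-element inducing an outer automorphism normalizes, and hence centralizes, a Sylow $r$-subgroup of $K$. This contradicts \cite[Corollary~3.1.4]{GLS}. So all $p$-elements lie in $F^*(G)$, and $G$ is a central product of quasisimple groups with $p'$-center.
\end{proof}

\subsection{Exceptional modules and lines}

An action of $G$ on an abelian $p$-group $D$ is \emph{exceptional} if every element of $D$ is fixed by a Sylow $p$-subgroup. This property passes to sections of $D$ and to normal subgroups of $G$. It forces $O_p(G)$ to act trivially.

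\begin{lemma}\label{exc}
Let $G=O^{p'}(G)$ act faithfully and exceptionally on $D$.
\begin{itemize}
\item[(a)] $G$ centralizes $\mho^1(D)$, and no non-trivial composition factor of $D$ occurs twice.
\item[(b)] Let $p\geq5$, and let $D$ be elementary abelian and short. Then $G=G_1\times\dots\times G_m$ and $D=C_D(G)\times D_1\times\dots\times D_m$. Here $G_i$ is $\SL_n(q)$ or $\Sp_{2n}(q)$, acting naturally on $D_i$ and trivially on the other factors.
\item[(c)] Suppose all $p$-elements act quadratically, and let $T$ be a Sylow $p$-subgroup of $G$. Then $D=C_D(G)\times V_1\times\dots\times V_m$ with $V_i$ irreducible. Put $Z_i=C_{V_i}(T)$. Then $|V_i|=|Z_i|^2$, and $[V_i,s]=C_{V_i}(s)=Z_i$ for $s\in T\setminus C_T(V_i)$. Moreover $|T:C_T(V_i)|\leq|Z_i|$, with equality only if $V_i$ is a natural $\SL_2(q)$-module.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be a submodule and $x\in D$. The stabilizer $G_{xN}$ contains a Sylow $p$-subgroup of $G$ fixing $x$. By Gasch\"utz's theorem it therefore fixes a point of $xN$. Hence $G_{xN}$ acts exceptionally on $N$.

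(a) Suppose that any two vectors of a module $M$ are fixed by a common Sylow $p$-subgroup. If a $p$-element $s$ acted non-trivially on $M$, it would induce a transvection on some $2$-dimensional subspace. This is impossible, as that subspace is centralized by a Sylow $p$-subgroup. So $G$ centralizes $M$. By the first paragraph, this applies to any repeated composition factor. Taking $N=\Omega_1(D)$, it also applies to $M=\Omega_1(\mho^1(D))$. So $G$ acts on $\mho^1(D)$ as a $p$-group, and hence trivially.

Now let $M$ be a short non-trivial composition factor, and put $G_M=G/C_G(M)$. Then $G_M$ is primitive and its $p$-elements are linear. The last three groups in (Q2) contain $A_4$ or $13{:}3$, and are excluded by (Q4). So $G_M$ is $\SL_n(q)$ or $\Sp_{2n}(q)$ acting naturally, or $|M|=3^4$ and $G_M$ is $\SL_2(5)$ or $2^{1+4}.A_5$. As $O_p(G)=1$, the group $G$ embeds in the product of the $G_M$.

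(b) Here $G$ is a central product of quasisimple groups. Suppose a component $K$ acts non-trivially on a composition factor $D'/N$, and let $x\in D'\setminus N$. Then $O_p(K_{xN})$ is not central in $K$, and it centralizes $N$ by the first paragraph. So $K$ centralizes $N$. Thus $K$ acts on only one composition factor, and the vanishing of cohomology gives the splitting.

(c) Here $G_M$ is $\SL_2(q)$ or one of the two groups on $3^4$. In the latter the Sylow $3$-subgroups have order $3$ and Jordan type $(2,2)$. So only the splitting needs proof. The group $G/O_2(G)$ is a direct product of simple groups, none of order $2$. Every non-trivial normal subgroup of $G_M$ contains $-1$. Hence, if $N\unlhd G$ acts non-trivially on $M$, then $N\cap O_2(G)$ has no fixed points on $M$. So two non-trivial composition factors with different kernels have no common $O_2(G)$-constituent. Two with the same kernel would be isomorphic, contrary to (a). Now decompose $D$ under $O_2(G)$.
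\end{proof}

A $p$-group acts on $V$ \emph{as a root group} if it induces a Sylow $p$-subgroup of a group $\SL_2(q)$ acting naturally on $V$. A \emph{line} of $\F$ is a normal subgroup $V$ of $S$ such that $\Aut_\F(V)$ contains such a group $\SL_2(q)$ with Sylow $p$-subgroup $\Aut_S(V)$.

\begin{lemma}\label{basic}
Let $\F$ satisfy \textup{(Z)}.
\begin{itemize}
\item[(a)] $\Aut_\F(Z(J(S)))$ acts exceptionally on $Z(J(S))$.
\item[(b)] $\mho^1(Z(S))$ is strongly closed and contains all $p$-th powers.
\item[(c)] Let $Z_0\leq Z(S)$ be strongly closed. Then $\F/Z_0$ satisfies \textup{(Z)}, and $Z(S/Z_0)=Z(S)/Z_0$. If $\F/Z_0$ has two non-commuting lines, then so has $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) For $x\in Z(J(S))$, a morphism on $C_S(x)$ normalizes $J(S)$.

(b) By (a), Lemma~\ref{exc}(a) and the Frattini argument, $N_\F(J(S))$ normalizes $\mho^1(Z(S))$. Now apply (Q1) and (Z).

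(c) The first two assertions are proved as in \cite{Henke}: conjugate elements of $Z(S/Z_0)$ are conjugate under $\Aut_\F(S)$.

Let $\hat V/Z_0$ be a line. Let $L$ be generated by the $p$-elements in the preimage of its group $\SL_2(q)$ in $\Aut_\F(\hat V)$. Then $L$ centralizes $Z_0$, and $\hat V$ is the union of the $L$-conjugates of $\hat V\cap Z(S)$. The automorphisms in $\Aut_\F(\hat V)$ which centralize $Z_0$ and $\hat V/Z_0$ form a normal $p$-subgroup. This subgroup lies in $\Aut_S(\hat V)$, so it centralizes all these conjugates and is trivial. Thus $\hat V$ is abelian, $L\cong\SL_2(q)$, and $[\hat V,Z(L)]$ is a line of $\F$ covering $\hat V/Z_0$.
\end{proof}

\begin{lemma}\label{pair}
Let $E$ be fully normalized and $T=N_S(E)$. Let $V\leq Z(E)$ be normal in $T$ with $C_T(V)=E$. Suppose a subgroup of $N_{\Aut_\F(E)}(V)$ containing $\Aut_T(E)$ induces $\SL_2(q)$ naturally on $V$. Suppose also that $T$ acts as a root group on some $V'\unlhd T$ with $[V,V']\neq1$.

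Then $X=VV'$ is isomorphic to a Sylow $p$-subgroup of $\SL_3(q)$, and there is a subgroup $C$ with $T=X\times C$ and $E=V\times C$. Moreover, $\Aut_\F(E)$ has a subgroup $L_0\cong\SL_2(q)$ which contains $\Aut_X(E)$, is natural on $V$ and centralizes $C$.
\end{lemma}

\begin{proof}
We have $[V,T]=[V,V']=[V',T]$, and $V'/[V',T]$ acts faithfully on $V$. So $T=EV'$, and $X$ is as stated. Let $L_0$ be the normal closure of $\Aut_{V'}(E)$ in the given subgroup. It centralizes $E/V$ and induces $\SL_2(q)$ on $V$. Choose an involution $t\in L_0$ inverting $V$, and put $C=C_E(t)$. Then $E=V\times C$.

The kernel of $L_0$ on $V$ lies in a normal $p$-subgroup of $N_{\Aut_\F(E)}(V)$. Hence it lies in $\Aut_T(E)$, and so in $\Inn(E)$. But an inner automorphism of $V\times C$ which centralizes $E/V$ is trivial. So $L_0\cong\SL_2(q)$ with $t$ central, and $L_0$ centralizes $C$.
\end{proof}

Most of the paper is devoted to the following statement.

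\begin{prop}\label{key}
If $\F$ satisfies \textup{(Z)} and $S$ is non-abelian, then $\F$ has two non-commuting lines.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{key}]
By \cite{Henke} we may assume that $p$ is odd. We use induction on $|S|$ and assume that $S$ is non-abelian. Let $V,V'$ be non-commuting lines, and write $S=X\times C$ as in Lemma~\ref{pair}. The central involution of $L_0$ extends to an involution $t_V\in\Aut_\F(S)$ with $[S,t_V]=V$. In the same way we obtain $t_{V'}$.

\step{1} We show that $q\in\{3,5,7\}$. Let $x\in X\setminus Z(X)$, and put $P=C_S(x)$ and $D=Z(P)=C_X(x)\times Z(C)$. Each element of $S\setminus P$ has fixed point group $Z(S)$ on $D$.

Let $d\in D$, and let $\phi\in\Hom_\F(P,S)$ take $d$ into $Z(S)$. As $N_S(P^\phi)>P^\phi=C_S(D^\phi)$, some non-trivial $p$-element of $\Aut_\F(D)$ fixes $d$. This element is conjugate into $\Aut_S(D)$, so $d$ is fixed by a Sylow $p$-subgroup. Thus the action on $D$ is exceptional. Since $|S:P|=q=|D:Z(S)|$, Lemma~\ref{exc}(c) gives a line with centralizer $P$.

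Apply Lemma~\ref{pair} to this line. We obtain an element of $\Aut_\F(S)$ which acts on $XZ(S)/Z(S)\cong\FF_q^2$ with eigenvalue $\lambda^{-1}$ on the image of $C_X(x)$, and with second eigenvalue $\lambda^2$. As $x$ varies, these elements generate a $p'$-subgroup of $\mathrm{PGL}_2(q)$. In it, each of the $q+1$ points is fixed by an element of order $e=(q-1)/\gcd(3,q-1)$.

If $e\leq2$, then $q\in\{3,7\}$. Otherwise the subgroup is neither cyclic nor dihedral, so it is $A_4$, $S_4$ or $A_5$. This forces $e=4$ and $q\in\{5,13\}$. The elements of order $4$ in $S_4$ fix only six points, so $q=5$.

\step{2} Let $E\geq X$ be essential. We show that $L=O^{p'}(\Aut_\F(E))$ normalizes $X$. We have $XZ(E)=\{g\in E:[g,E]\leq Z(X)\}$. Let $\alpha\in\Aut_\F(E)$. If $X^\alpha$ does not centralize $X$, then $Z(X)^\alpha=Z(X)$. So distinct conjugates of $XZ(E)$ commute.

Suppose $s\in N_S(E)$ moves $X^\alpha Z(E)$, and let $x\in X^\alpha\setminus Z(E)$. Then $s^{-p}(sx)^p=\prod_{i<p}x^{s^i}\notin Z(E)$, contrary to Lemma~\ref{basic}(b). Hence $L$ normalizes $XZ(E)$ and $Z(X)$, and it centralizes $XZ(E)/Z(E)$.

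As $N_S(E)$ centralizes $X/Z(X)$, averaging shows that the fixed points of $L$ in $XZ(E)/Z(X)$ cover $XZ(E)/Z(E)$. They form a subgroup invariant under $t_V$ and $t_{V'}$. So they contain $V/Z(X)$ and $V'/Z(X)$, as required.

\step{3} Step~2 also applies to the $\Aut_\F(S)$-conjugates of $X$. So every morphism on an overgroup of $X$ normalizes $X$, after composition with an element of $\Aut_\F(S)$. Apply this to $C_S(x)$ for $x\in C$. It follows that $N_\F(X)/X$ satisfies (Z). This is a saturated fusion system on $S/X\cong C$, and induction completes the proof.
\end{proof}

\subsection{Critical subgroups}

In this subsection $\F$ is any saturated fusion system on a group $S$ of exponent $p\geq5$, and $1\neq Z\leq Z(S)$ is invariant under $\Aut_\F(S)$. A subgroup $P\geq Z$ is \emph{$Z$-mobile} if some morphism on $P$ does not normalize $Z$. A fully normalized mobile subgroup is \emph{$Z$-critical} if none of its conjugates is properly contained in a mobile subgroup.

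By Alperin's theorem, every mobile subgroup is $N_\F(Z)$-conjugate into a critical one. A critical subgroup $E$ is essential, and $\Aut_\F(E)$ does not normalize $Z$. The extension axiom, applied to a fully normalized conjugate of $Y$, gives the following.
\begin{itemize}
\item[(M)] Let $Y\geq Z$ be abelian and $P\leq N_S(Y)$. If an element of $\Aut_\F(Y)$ normalizes $\Aut_P(Y)$ but not $Z$, then $PC_S(Y)$ is mobile.
\end{itemize}
For $E$ critical, we write $T=N_S(E)$, $L=O^{p'}(\Aut_\F(E))$ and $W=\<Z^{\Aut_\F(E)}\>$. By (M), $E=C_S(W)$. We assume the following condition throughout this subsection.
\begin{itemize}
\item[(L)] For $Y=\<Z^{\Aut_\F(J(S))}\>$, the action of $O^{p'}(\Aut_\F(Y))$ on $Y$ has the form described in Lemma~\ref{exc}(b).
\end{itemize}

\begin{lemma}\label{crit}
Let $E$ be critical. Then $W=V\times C_W(L)$, where $L$ induces $\SL_2(q)$ naturally on $V$, and $Z_V:=[V,T]\leq Z$. Moreover, one of the following holds.
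\begin{itemize}
\item[(a)] $J(S)\leq E\unlhd S$, and $E/C_S(Y)$ is the unipotent radical of a minimal parabolic subgroup of $O^{p'}(\Aut_\F(Y))$. In this case $O_p(N_{\Aut_\F(Y)}(Z))$ does not centralize $V$.
\item[(b)] $J(T)\not\leq E$ and $Z(E)=V\times C_{Z(E)}(L)$.
\end{itemize}
\end{lemma}

\begin{proof}
We use repeatedly that a group has trivial $O_p$ if it acts faithfully on a module generated by fixed points of Sylow $p$-subgroups.

Suppose first that $J(T)\not\leq E$. In the group induced by $\Aut_\F(E)$ on $W$, the best offenders generate a normal subgroup $J\neq1$. It does not normalize $Z$, since otherwise it would centralize $W$. By (M), the normalizer of every non-trivial subgroup of $T/E$ normalizes $Z$. So (Q3) gives $T/E\leq J\cong\SL_2(q)$ and $W=V\times C_W(J)$. If $A\in\A(T)$ and $A\not\leq E$, then $T=AE$ and $|Z(E):C_{Z(E)}(A)|\leq q$. Hence $L$ centralizes $Z(E)/V$, and (b) follows.

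Now suppose that $J(T)\leq E$, and put $Y_1=\<Z^{\Aut_\F(J(E))}\>$. Replacing $E$ by a conjugate, we may assume that $Y_1$ is fully normalized. Put $T_1=N_S(Y_1)$ and $G=\Aut_\F(Y_1)$, and let bars denote images in $G$. By (M), $C_S(Y_1)\leq E$ and $\ov E=O_p(N_G(\ov E))$. Also, $\ov T$ is a Sylow $p$-subgroup of $N_G(\ov E)$.

Let $G_0\unlhd G$ be a central product of quasisimple groups of Lie type in characteristic $p$. The $p$-elements of $G$ lie in $G_0C_G(G_0)$. As $N_G(\ov E)$ normalizes the two projections of $\ov E$, the group $\ov E$ is their direct product. By the Borel--Tits theorem, the projection to $G_0$ is the unipotent radical of a parabolic subgroup. This parabolic subgroup normalizes $\ov E$, so $\ov T\geq\ov T_1\cap G_0$.

Take for $G_0$ the subgroup generated by the best offenders. Then $J(T_1)\leq T$, so $J(T_1)=J(E)$. Hence $T_1=S$, $J(E)=J(S)$ and $Y_1=Y$.

Next take $G_0=O^{p'}(G)$, which is allowed by (L). Then $E\unlhd S$, and by (M) the parabolic subgroup is minimal. The structure of $W$ now follows from (L). The last assertion of (a) holds because this minimal parabolic subgroup does not normalize $Z$.

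In both cases, choose a $p'$-element $h\in L$ which normalizes $\Aut_T(E)$ and has weight $1$ on $Z_V$. It extends to $T$, so it normalizes $Z$. As $Z\leq Z_V\times C_W(L)$ and $Z\not\leq C_W(L)$, we get $Z_V=[Z,h]\leq Z$.
\end{proof}

We write $V_E$ for $V$ when necessary. We call $h$, and its $p'$-extensions to $T$, a \emph{torus element} of $E$. It has weight $-1$ on $V/Z_V$ and weight $2$ on $T/E$.

\begin{lemma}\label{two}
Let $E$ be as in Lemma~\textup{\ref{crit}(b)}. Suppose $T$ acts as a root group on some $V'\unlhd T$ with $V'\leq E$ and $V'\not\leq Z(E)$, and suppose $Z':=[V',T]\leq Z$. Then $L$ centralizes $Z'$.
\end{lemma}

\begin{proof}
Assume not. Let $\pi\colon W\to V$ be the $L$-equivariant projection, so that $1\neq Z'\pi\leq Z_V$.

We first show that $J(E)$ centralizes $V'$. Choose $g\in L$ with $Z_V^g\neq Z_V$, and choose $s\in T\setminus E$. For $0\leq i<p$ put $X_i=V'^{\,gs^i}$ and $Z_i=Z'^{\,gs^i}$. The groups $Z_i\pi$ lie in distinct $\FF_q$-subspaces $u_i\neq Z_V$ of dimension one. If $X_i$ and $X_j$ did not commute, we would have $Z_i=[X_i,X_j]=Z_j$. So $U=X_0\cdots X_{p-1}$ is abelian.

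Suppose $A\in\A(E)$ does not centralize $X_0$. For $x\in U$, let $\theta_x\in\Hom(A,V)$ be the map $a\mapsto[x,a]\pi$. If $\alpha\in\Hom(V,\FF_p)$ is non-zero on $Z_i\pi$, then the maps $\theta_x\alpha$ with $x\in X_i$ are all the functionals on $A/C_A(X_i)$.

Choose $\alpha_0$ to be zero on $Z_V$ and non-zero on $Z_0\pi$. Then it is non-zero on every $Z_i\pi$. So $x\mapsto\theta_x\alpha_0$ maps $U$ onto $\Hom(A/C_A(U),\FF_p)$. As $|U:C_U(A)|\leq|A:C_A(U)|$, its kernel is $C_U(A)$.

By \eqref{jordan}, $\prod_ix^{s^i}=1$ for $x\in X_0$. So there is a relation $\prod_{i\in I}x_i\in C_U(A)$ with $I\neq\emptyset$ and $x_i\in X_i\setminus C_U(A)$. Choose $I$ minimal, and let $i\neq j$ lie in $I$. Let $\alpha$ be zero on $u_i$ and non-zero on $Z_j\pi$. For $k\in I\setminus\{i\}$, choose $x_k'\in X_k$ with $\theta_{x_k'}\alpha_0=\theta_{x_k}\alpha$. Then $\prod x_k'\in C_U(A)$. Since $A$ offends on $X_j$, it acts on $X_j$ as a root group. So $[x_j,A]=Z_j$, and $x_j'\notin C_U(A)$. This contradicts the minimality of $I$.

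Thus $J(E)$ centralizes $U_1=\<V'^L\>$. Let $A\in\A(T)$ with $A\not\leq E$. Then $V(A\cap E)\in\A(E)$, so $U_1\leq V(A\cap E)$ and $[U_1,A]\leq V$. The normal closure of $\Aut_A(E)$ in $L$ therefore normalizes $V'V$, and hence also $[V'V,E]=Z'$. But it acts irreducibly on $V$, while $1\neq Z'\pi\leq Z_V$. This is a contradiction.
\end{proof}

Call $E$ \emph{degenerate} if there is a critical subgroup $E'$ with $N_S(E')=T$ and $[V_E,V_{E'}]\neq1$. Lemma~\ref{pair} then applies. If $E$ is not normal in $S$, apply Lemma~\ref{two} to $V^g$ with $g\in N_S(T)\setminus T$. This shows that \emph{every non-normal critical subgroup is degenerate}.

\begin{lemma}\label{chain}
Let $E$ be degenerate, with $T=X\times C$. After replacing $E$ by an $N_\F(Z)$-conjugate, the torus element $h\in L_0$ extends to a $p'$-element of $\Aut_\F(S)$, and there is an $h$-invariant series of normal subgroups
\[C=U_0<U_1=Z_VC<U_2<\dots<U_n<S=VU_n,\qquad 2\leq n\leq p-1,\]
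with the following properties.
\begin{itemize}
\item[(a)] $U_k/U_{k-1}$ has order $q$ and weight $k$, and $U_k/C=Z_k(S/C)$ for $k<n$.
\item[(b)] Commutation $V/Z_V\times U_{k+1}/U_k\to U_k/U_{k-1}$ is multiplication in $\FF_q$.
\item[(c)] Every automorphism of $S$ which normalizes $Z_V$ normalizes $U_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $T_1=T$ and $T_{i+1}=N_S(T_i)$. We may assume that all $T_i$ are fully normalized. We prove the assertions for $T_i$ in place of $S$, with $n=i+1$, by induction on $i$. Apart from (c), the case $i=1$ is clear.

Assertion (c) follows from the others. Indeed, let $\alpha$ normalize $Z_V$. Then $C^\alpha$ is normal and meets $Z_V$ trivially. If $C^\alpha\not\leq U_1$, then $C^\alpha$ contains an element of $T\setminus U_1$. Commutation with $X$ then gives a non-trivial element of $C^\alpha\cap Z_V$, which is impossible.

Assume the assertions for $T_i<S$. Put $G=O^{p'}(\Aut_\F(T_i))\<h\>$ and $\Sigma=\Aut_{T_{i+1}}(T_i)$. As $T_i$ is not mobile, $O^{p'}(G)$ centralizes $Z$. So $G$ normalizes $U_1,\dots,U_i$, and it acts on $M=T_i/U_i$. By weights, commutation induces the standard alternating form on $M\cong\FF_q^2$. So $G$ acts semilinearly on $M$, and its $p$-elements act linearly. Let $\ov V$ be the image of $V$ in $M$.

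Suppose $\alpha\in G$ fixes the image of some $y\in V\setminus Z_V$. Modifying $\alpha$ by an inner automorphism, we get $y^\alpha\in yC$. As $y^\alpha$ centralizes $Z_VC^\alpha=U_1$, it lies in $Z(E)$. Now $C_S(y)$ is mobile, so it equals $E$. Hence $E^\alpha=E$. Since $E$ is fully normalized, $N_S(E^\beta)\leq T_i$ for all $\beta\in G$. It follows that every $p$-element of $G$ normalizing $\ov V$ is inner.

By Dickson's theorem, $O^{p'}(G)$ induces on $M$ either a $p$-group or a group $\SL_2(q_0)$. Suppose the latter. Then $\ov V$ is an eigenspace of $h$ which is not defined over $\FF_{q_0}$. So $q\geq q_0^2$, and the projective order $(q-1)/\gcd(i+2,q-1)$ of $h$ divides $q_0+1$. As $i+2\leq p$, this forces $i+2=p-1$, so $i$ is even. An element inducing $-1$ on $M$ centralizes $U_i/U_{i-1}$. By (b), it alternately inverts and centralizes the lower factors. So it inverts $Z_V$, a contradiction.

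Thus $\Sigma/\Inn(T_i)$ acts faithfully on $M$ as a normal group of transvections. Its axis is $h$-invariant and different from $\ov V$. So the axis is $U_{i+1}/U_i$; if $h$ is scalar on $M$, we redefine $U_{i+1}$ so that this holds. The transvections have weight $i+2\leq p$, so $|T_{i+1}:T_i|=q$.

Let $G_1=C_G(U_1/Z_V)$, a normal subgroup containing $h$. By (b), its kernel on $M$ is a normal $p$-subgroup, and is therefore inner. So the image of $G_1$ modulo $\Inn(T_i)$ has a normal Sylow $p$-subgroup, which contains the image of $[\Sigma,h]$. Hence $h$ normalizes $\Sigma$ and extends to $T_{i+1}$. By weights, $T_{i+1}/U_{i+1}$ is abelian.

Suppose $i+2=p$, and let $t$ be the involution in $\<h\>$. Choose $g\in T_{i+1}\setminus T_i$ and $y\in V\setminus Z_V$, both inverted by $t$, and put $K=\<g,y\>$. Then $[g,y,\dots,y]$, with $p-1$ entries $y$, is a non-trivial element of $Z_V$. We have $\gamma_p(K)\leq U_1$. Also, $t$ inverts $\gamma_p(K)/\gamma_{p+1}(K)$ and centralizes $U_1/Z_V$. So $\gamma_p(K)\leq Z_V\gamma_{p+1}(K)$, and $\gamma_{p+1}(K)=1$. This contradicts exponent $p$. Hence $i+2\leq p-1$.

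The complements to $Z_V$ in $U_1$ correspond to elements of $\Hom(C,Z_V)$, which has only weight $1$. Since $T_{i+1}/T_i$ has weight $i+2$, it normalizes $C$. Finally, let $U_{i+2}/U_{i+1}$ be an $h$-invariant complement to the image of $V$ in $T_{i+1}/U_{i+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{key}}

Let $\F$ be a counterexample with $|S|$ minimal. By Lemma~\ref{basic}, no non-trivial subgroup of $Z(S)$ is strongly closed, and $S$ has exponent $p$.

\step{1} We show that $p\geq5$. Suppose $p=3$. Then $S$ is a $2$-Engel group. So $[x,y,z]$ is alternating and trilinear, and all centralizers are normal.

Let $A$ be abelian and fully centralized, and put $P=C_S(A)$ and $D=Z(P)$. For each $\phi\in\Hom_\F(P,S)$, the group $P^\phi=C_S(A^\phi)$ is normal in $S$. So (Z) shows that $\Aut_\F(D)$ acts exceptionally on $D$. By Lemma~\ref{exc}(c), $D\leq Z_2(S)$. Put $\mathcal N=N_\F(Z(S))$. It follows that every abelian overgroup of $Z(S)$ is $\mathcal N$-conjugate into $Z_2(S)$.

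Let $E$ be essential in $\mathcal N$, and put $L=O^{3'}(\Aut_{\mathcal N}(E))$. Then $Z_2(S)\leq E$. By the previous paragraph, $L$ centralizes $Z(E)/Z(S)$. Put $W=\<Z_2(S)^L\>$. For $w\in W$, $s\in N_S(E)$ and $e\in E$ we have $[w,s,e]=[e,w,s]=1$. So $L$ centralizes $WZ(E)/Z(E)$. Hence $O^3(L)$ centralizes $W$, and $L$ normalizes $Z_2(S)$. Thus $Z_2(S)$ is strongly closed in $\mathcal N$, and so $S=Z_2(S)$.

Now $\mathcal N$ has no essential subgroups, so every group $Z(S)\<x\>$ is fully centralized. Therefore $S$ is generated by $Z(S)$ and normal subgroups $V_i$ as in Lemma~\ref{exc}(c). Two of these, say $V$ and $V'$, do not commute. Then $[V,S]=[V,V']=[V',S]$, and $V'/[V',S]$ acts faithfully on $V$. So $|S:C_S(V)|\geq|[V,S]|$, and $V$ is a line. By symmetry $V'$ is a line too, a contradiction.

\step{2} By Lemmas~\ref{exc}(b) and~\ref{basic}(a), condition (L) holds for every invariant subgroup $Z\leq Z(S)$. Applying these lemmas to $Z(J(S))$ shows that $Z(E)=V\times C_{Z(E)}(L)$ holds also in case (a) of Lemma~\ref{crit}.

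From now on, the words mobile and critical without a prefix refer to $Z(S)$. By (Z):
\begin{itemize}
\item[(B$_1$)] If $P\geq Z(S)$ is not mobile, then $C_S(P)=Z(S)$.
\end{itemize}
In particular, $Z(E)=V_EZ(S)$ for $E$ critical. We prove next:
\begin{itemize}
\item[(E$_1$)] If $P\unlhd Q$ with $P$ mobile and $Q$ not mobile, then there are $\phi\in\Hom_\F(Q,S)$ and a critical subgroup $E$ with $P^\phi\leq E$ and $Q^\phi\leq N_S(E)$.
\end{itemize}
Choose $\phi$ and a mobile subgroup $E\geq P^\phi$ normalized by $Q^\phi$, with $|E|$ maximal. We may assume that $E$ is fully normalized. Put $T=N_S(E)$. By Alperin's theorem, $C_S(E)>Z(S)$. Pick $x\in C_S(E)\setminus Z(S)$ with $[x,T]\leq Z(S)$. Then $C_T(x)$ is normal in $T$, and it is mobile by (B$_1$). So $C_T(x)=E$, and $T/E$ is abelian. By maximality, no subgroup of $T$ properly containing $E$ is mobile. Hence $E$ is critical.

\step{3} We exclude the following two configurations.
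\begin{itemize}
\item[($\delta=0$)] $E$ is a degenerate $Z$-critical subgroup of $\F$, for some $Z$.
\item[($\delta=1$)] $R\unlhd S$ is critical, with line $A_2$, and $A_1=[A_2,S]$. The system $C_\F(Z(S))/Z(S)$ has a degenerate $Z$-critical subgroup $E$, where $Z=Z_V=A_2Z(S)/Z(S)$, and $V$ does not centralize $A_2$.
\end{itemize}
Apply Lemma~\ref{chain}, writing $C$, $U_k$ and $h$ also for preimages in $S$ and a $p'$-lift. If $\delta=0$, then $E$ is not normal, because lines commute. So $n+\delta\geq3$ in both cases.

The group $N=[S,h]$ centralizes $C$. Put $B=1$ if $\delta=0$, and $B=A_1$ if $\delta=1$. Then $N/B$ has class at most $n<p$, so we may view it as a Lie ring. Its subgroup $(N\cap C)/B$ is central, and is spanned by the weight $0$ components of brackets.

If $q>p$, then by weights these components vanish on the weight spaces for $1,2,3$. If $q=p$, choose eigenvectors $y,u_k$ with $[u_{k+1},y]=u_k$ and $[u_1,y]=0$. Let $a<b$ with $a+b=p-1$. Then $[u_{a+1},u_b]$ has weight $1$, so it commutes with $y$. Hence $[u_a,u_b]=-[u_{a+1},u_{b-1}]$. So all these brackets equal $\pm[u_m,u_m]=0$, where $2m=p-1$, and $N\cap C=B$.

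In either case we obtain $h$-invariant normal subgroups $A_1<A_2<A_3$ of $S$ inside $N$. They have central factors of order $q$, and $A_kC=U_{k-\delta}$. For $\delta=1$ this agrees with the notation above.

Let $\delta=0$ and $x\in A_2\setminus A_1$. By (E$_1$), $C_S(x)$ lies in a normal critical subgroup $R$. Its line $V_R$ lies in $Z_2(S)\leq A_2\times C$ and is not centralized by $V$. So $[V_R,S]=A_1$ and $V_RZ(S)=A_2Z(S)$. Thus for both values of $\delta$ we have
\[R=C_S(A_2)\quad\text{and}\quad Z(R)=A_2Z(S).\]
Put $\Gamma=U_n$. We claim that we may arrange
\begin{equation}\label{twostep}
\Gamma=R,\qquad[A_3,\Gamma]\leq A_1,\qquad[U_{k+1},\Gamma]\leq U_{k-1}\ \ (k\geq2).
\end{equation}

Suppose first that $q>p$ or $n\neq p-2$. Then $\Gamma/U_{n-1}$ is the only $h$-invariant complement to the image of $V$ in $S/U_{n-1}$, so $R=\Gamma$. The other assertions follow by weights, except for the second when $\delta=1$ and $n=p-2$. In that case, $U_{n-1}\geq[\Gamma,S]$ centralizes $A_3$ by weights. The three subgroups lemma then gives $[A_3,\Gamma,S]=1$, as required.

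Suppose next that $q=p$ and $n=p-2$. Then $S=NC$, and $N$ has maximal class and order $p^{p-1+\delta}$. Also, $h$ has weight $-i$ on $\gamma_i(N)/\gamma_{i+1}(N)$ for $i\geq2$, and is scalar on $N/\gamma_2(N)$. So we may choose $\Gamma=\gamma_1C$, where $\gamma_1=\gamma_1(N)$. By (Q5), \eqref{twostep} holds unless $\delta=0$, $p\geq7$ and $[\gamma_1,A_2]\neq1$.

In this remaining case, (Q5) and weights show that $\gamma_1/A_1$ is abelian. So $\gamma_1$ is extraspecial of order $p^{p-2}$. Then $\Gamma=\gamma_1\times C$ has index $p$ and center $Z(S)$, so it is not mobile. Let $x\in\gamma_1\setminus A_1$, and apply (E$_1$) to $P=C_\Gamma(x)\unlhd\Gamma$. This gives $\phi$ and a critical subgroup $E_1\geq P^\phi$, with $V_1=V_{E_1}$.

If $E_1=P^\phi$, then $[V_1,\Gamma^\phi]=A_1^\phi\leq E_1'$, and so $V_1\leq E_1'$. This is impossible, since $P'\cap Z(P)\leq Z(S)$. So $|S:E_1|=p$. We have $Z_2(S)\leq\Gamma^\phi$, because $|\gamma_3(\Gamma)|<|\gamma_3(S)|$. Hence $V_1\leq Z(P^\phi)$, and $x^\phi\in Z_2(S)$.

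It follows that $\gamma_1Z(S)/Z(S)$ is exceptional for $O^{p'}(\Aut_\F(\Gamma))$. A Sylow $p$-subgroup acts on it with order $p$, and with a single Jordan block of size $p-3\geq4$. This contradicts Lemma~\ref{exc}(b), and proves \eqref{twostep}.

Let $t\in\Aut_\F(S)$ be a power of a torus element of $R$ which inverts $V_R$ and centralizes $S/R$. We may take $t$ in a $p'$-subgroup containing $h$. By Lemma~\ref{chain}(c), $t$ normalizes $U_1,\dots,U_n$. Commutation with $S/\Gamma$ shows that it inverts every $U_{k+1}/U_k$ with $k\geq1$. (For $\delta=1$ and $k=1$, compute modulo $[U_1,S]Z(S)$.) As $h$ centralizes $U_1/A_{1+\delta}$, the $p'$-element $[h,t]$ stabilizes a normal series of $S$. So $[h,t]=1$, and $t$ normalizes $C$ and $A_3$.

Now $t$ inverts $A_3/A_2$, all factors of $\Gamma/C$, and $A_1$. So the commutator pairing $A_3/A_2\times\Gamma/C\to A_1$ is trivial. Hence $A_3\leq Z(R)=A_2Z(S)$, a contradiction.

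\step{4} By Step~3, all critical subgroups are normal in $S$. Denote them by $R_c$, with $c$ in an index set. Let $L_c$ and $V_c$ be the corresponding groups and lines, and put $Z_c=[V_c,S]$ and $q_c=|Z_c|$. We show that $L_c$ centralizes $Z_d$ for $d\neq c$, and that $Z(S)$ is the direct product of the $Z_c$.

If $J(S)\not\leq R_c$, the first assertion is Lemma~\ref{two}. If $J(S)\leq R_c\cap R_d$, it follows from (L), since each factor $G_i$ has only one minimal parabolic subgroup moving $Z(S)$.

In the remaining case, let $h$ be a torus element of $R_c$. Then $Z_d\leq Z_d^hZ_c$, and $L_d$ centralizes $Z_c$. If $R_d^h\neq R_d$, then $L_d$ also centralizes $Z_d^h$, and hence $Z_d$. This is absurd. So $[Z_d,h]\leq Z_d\cap Z_c=1$, and $L_c$ centralizes $Z_d$.

Thus $Z(S)=Z_0\times\prod Z_c$, where $Z_0$ is the subgroup centralized by all $L_c$. Suppose $Z_0\neq1$. Then $Z_0$ is not strongly closed, so there is a $Z_0$-critical subgroup $E$. By Steps~2 and~3, $E\unlhd S$ and $Z(E)=V_EZ(S)$. By (E$_1$), $E\leq R_c$ for some $c$. Then $V_c\leq Z(E)$, so $Z_c\leq[V_E,S]\leq Z_0$. This contradiction shows that $Z_0=1$.

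\step{5} We set up an induction. Let $H$ be the subgroup of $\Aut_\F(S)$ which normalizes every $Z_c$. For each $c$ we shall construct a chain
\[1=Y_{c,0}<Y_{c,1}=Z_c<Y_{c,2}=V_c<Y_{c,3}<\cdots\]
of $H$-invariant normal subgroups, with central factors of order $q_c$. The group $S$ will act as a root group on each $Y_{c,j+1}/Y_{c,j-1}$, with kernel denoted by $R_{c,j}$. The chains may have different lengths, and every statement refers to those terms which are defined. Each chain meets $Z(S)$ in $Z_c$, so the product of the chains is direct.

Put $\F_1=\F$ and $K_{c,1}=1$. For $j\geq2$, let $\F_j$ be the normalizer in $\F$ of all $Y_{c,i}$ with $i<j$, and put $K_{c,j}=Y_{c,j-1}Z(S)$. Then $\F_j$ is saturated, and $\Aut_{\F_j}(S)=H$. The terms \emph{$(c,j)$-mobile} and \emph{$(c,j)$-critical} refer to $\F_j/K_{c,j}$ and its central subgroup $Z_{c,j}=Y_{c,j}K_{c,j}/K_{c,j}$. We identify subgroups with their preimages.

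A morphism of $\F_j$ which normalizes $Y_{c,j}K_{c,j}$ preserves a series of this group with central factors. So it acts there like an element of $H$, and normalizes $Y_{c,j}$.

We prove the following assertions by induction on $j$. For $j=1$, Step~4 takes the place of (C$_j$).
\begin{itemize}
\item[(C$_j$)] Condition (L) holds for $\F_j/K_{c,j}$ and $Z_{c,j}$. At most one $(c,j)$-critical subgroup lies in neither $R_{c,j-1}$ nor $R_{c,j-2}$. If there is none, the chain ends with $Y_{c,j}$. Otherwise this subgroup is $R_{c,j}$, and $O^{p'}(\Aut_{\F_j}(R_{c,j}))$ induces $\SL_2(q_c)$ naturally on $Y_{c,j+1}/Y_{c,j-1}$. Every normal $(c,j)$-critical subgroup equals $R_{c,j}$.
\item[(I$_j$)] As $R$ runs over the distinct subgroups $R_{c,i}$ with $i\leq j$, the $S/R$ are pairwise non-isomorphic irreducible $H$-modules.
\end{itemize}

An element is \emph{$j$-generic} if it lies in no $R_{c,i}$ with $i<j$. Morphisms in $\F_{j+1}$ preserve this property. By (I$_{j-1}$), an $H$-invariant subgroup which lies in none of these $R$ maps onto $\prod S/R$. So it contains $j$-generic elements.

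A subgroup is \emph{$j$-rigid} if it contains all $Y_{c,i}$ with $i\leq j$, is not mobile, and is not $(c,i)$-mobile for any $c$ and $2\leq i\leq j$. Morphisms in $\F_2$ on such a subgroup lie in $\F_{j+1}$. Conjugates and overgroups of $j$-rigid subgroups are $j$-rigid. Every subgroup is $0$-rigid.

\step{6} Let $j\geq2$, and put $Z_2=\prod V_c$. We prove two statements.
\begin{itemize}
\item[(B$_j$)] Let $P$ be $j$-rigid and contain a $j$-generic element. If $x\in S$ and $[x,P]\leq K_{c,j}$, then $x\in Y_{c,j}Z_2$.
\item[(E$_j$)] Let $Q$ be $j$-rigid. Let $P\unlhd Q$ contain all $Y_{c,j}$ and a $j$-generic element, and be $(j-1)$-rigid but not $j$-rigid. Then $P^\phi\leq R_{c,j}$ for some $c$ and some $\phi\in\Hom_{\F_{j+1}}(Q,S)$.
\end{itemize}
For $j=1$, the second statement holds by Step~2. We derive (B$_j$) from the assertions for smaller indices, and (E$_j$) from (B$_j$) and (C$_j$).

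The statements (E$_1$), \dots, (E$_k$) have the following consequence.
\begin{itemize}
\item[($*$)] Let $Q$ be $(k+1)$-rigid. If $P\unlhd Q$ contains all $Y_{c,i}$ with $i\leq k$ and a $(k+1)$-generic element, then $P$ is $k$-rigid.
\end{itemize}
Indeed, let $i\leq k$ be minimal such that $P$ is not $i$-rigid. The morphism given by (E$_i$) lies in $\F_{i+2}$, as $Q$ is $(i+1)$-rigid. So it preserves $R_{c,i}$, and $P\leq R_{c,i}$. This contradicts the existence of the generic element.

To prove (B$_j$), we may assume $x\in P$. Let $y\in P$ be $j$-generic. Multiplying $x$ by an element of $Y_{c,j}$, or of $Z_2$ if $j=2$, we can arrange $[x,y]\in K_{c,j-1}$. The centralizer in $P$ of $xK_{c,j-1}$ is normal in $P$ and contains $y$. So it is $(j-1)$-rigid by ($*$), and (B$_{j-1}$) applies.

To prove (E$_j$), choose $\phi\in\Hom_{\F_{j+1}}(Q,S)$ and a subgroup $E\geq P^\phi$ which is normalized by $Q^\phi$ and is not $j$-rigid, with $|E|$ maximal. The group $T=N_S(E)$ is $j$-rigid, so we may assume that $E$ is fully normalized in $\F_j$.

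By Alperin's theorem, some $\F_{j+1}$-conjugate of $E$ lies in an essential subgroup of $\F_j$ with an automorphism moving some $Z_{c,j}$. So $E$ is $(c,j)$-mobile. Moreover, the normal subgroup
\[\{x\in T:[x,E]\leq Y_{c,j-1}\}\]
of $T$ properly contains $Y_{c,j}Z(S)$. Choose $x$ in it, outside $Y_{c,j}Z(S)$, with $[x,T]\leq Y_{c,j}Z(S)$. As $E$ contains a $j$-generic element, $x\notin Y_{c,j}Z_2$.

By (B$_j$), the normal subgroup $C_T(xK_{c,j})$ of $T$ is not $j$-rigid. So it equals $E$, and $T/E$ is abelian. As in Step~2, $E$ is $(c,j)$-critical. It contains a $j$-generic element, so $E=R_{c,j}$ by (C$_j$).

\step{7} We sharpen \eqref{jordan}. Let $Y_{c,k+1}\leq Q\unlhd S$. Let $G\leq\Aut_\F(Q)$ contain $\Aut_S(Q)$ and normalize $Y_{c,i}$ for $i\leq k$. Put $\hat W=\<Y_{c,k+1}^G\>$, so that $[\hat W,Q]\leq Y_{c,k}$. Commutation defines a homomorphism
\[\theta\colon\hat W\to\Hom(Q,Y_{c,k}/Y_{c,k-1}),\qquad x\mapsto\theta_x.\]
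We claim that \emph{the Jordan blocks of elements of $S$ on $\theta(\hat W)$ have size at most $p-2$. If $k\geq2$ and $S=QR_{c,k-1}$, they have size at most $p-3$.}

Let $s\in S$ and $r\in Q$ act as $1+\sigma$ and $1+\rho$ on the Lie ring of $\hat W/Y_{c,k-1}$. Then \eqref{jordan} for $s$ and $rs$ gives $\sigma^{p-2}\rho=0$. This is the first assertion.

For the second, we may assume $s\in R_{c,k-1}$. Work in $\hat W/Y_{c,k-2}$, where $\rho\sigma=\rho^3=0$. For $\mu\in\FF_p$, put $\tau=\mu\rho+\binom{\mu}{2}\rho^2$. Then \eqref{jordan} for $r^\mu s$ gives $\sigma^{p-2}\tau+\sigma^{p-3}\tau^2=0$. By the first assertion $\sigma^{p-2}\rho^2=0$, so the coefficient of $\mu^2$ gives $\sigma^{p-3}\rho^2=0$. But if $\theta_x\neq0$, then $x\rho^2\neq0$ for any $r$ outside $\ker\theta_x\cup R_{c,k-1}$. So $\theta$ vanishes on $\hat W\sigma^{p-3}$.

\step{8} We deduce (I$_j$) from (C$_j$) and the earlier assertions. We also show that the $H$-modules $V_c/Z_c$ are pairwise non-isomorphic.

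Put $R=R_{c,j}$, $q=q_c$ and $L=O^{p'}(\Aut_{\F_j}(R))$, and let $h\in H$ be a torus element of $R$. It has weight $2$ on $S/R$, which is therefore irreducible. It has weight $-1$ on $S/R_{c,j-1}$, and it centralizes $S/R_{d,k}$ for all $d$ and $k\leq j-2$.

Suppose $S/R\cong S/R'$, where $R'=R_{d,k}\neq R$ and $k\leq j$. Then $q_d=q$ and $k\geq j-1$. If $j\geq2$ and $R$ is $(d,j)$-mobile, then it is $(d,j)$-critical, by its index. So $R=R_{d,j}$ and $k=j-1$, which contradicts the weights just given. Hence $L$ centralizes $Y_{d,j}/Y_{d,j-1}$; for $j=1$ this is Step~4. It follows that $k=j$, and that $h$ has weight $-2$ on $Y_{d,j+1}/Y_{d,j}$.

Apply Step~7 to $Q=R$, $G=L$ and $\hat W=\<Y_{d,j+1}^L\>$. By (Q4), $L$ acts on $\theta(\hat W)$ through $\SL_2(q)$. This module is generated by an $S$-fixed subgroup of weight $-2$. So it has an irreducible quotient of highest weight $q-3$, up to a Frobenius twist. If $q>p$, this quotient has a Steinberg tensor factor for $\SL_2(p)$ and is not short. So $q=p$, and $\theta(\hat W)$ is the irreducible module of dimension $p-2$. If $j\geq2$, then $S/R\cong S/R_{d,j}\not\cong S/R_{d,j-1}$, so $S=RR_{d,j-1}$. This contradicts Step~7. Hence $j=1$.

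As $\theta(\hat W)$ has no invariant alternating form, $\hat WV_c$ is abelian. Suppose $A\in\A(S)$ and $A\not\leq R$. The image of $A\cap R$ in $R/C_R(\hat W)$, which is the dual of $\theta(\hat W)$, is fixed by $A$. So $A$ induces a group of order at most $p^2$ on $\hat WV_c$. But its fixed points have index at least $p^{p-2}$, a contradiction. So $J(S)\leq R$, and by symmetry $J(S)\leq R'$. By (L), $h$ then centralizes $V_d$, which is again a contradiction.

Finally, suppose $V_c/Z_c\cong V_d/Z_d$ with $c\neq d$. Then $h$ has weight $-1$ on $V_d/Z_d$. The same argument gives an irreducible quotient of highest weight $q-2$. This has a Jordan block of size at least $p-1$, contrary to Step~7.

\step{9} Let $j\geq2$. We prove that (L) holds for $\F_j/K$ and $Z$, where $K=K_{c,j}$ and $Z=Z_{c,j}$. Let $W$ be generated by the conjugates of $Z$ under $\Aut_{\F_j/K}(J(S/K))$. Put $Q=C_S(W)$, $G=\Aut_{\F_j}(Q)$ and $\ov G=G/C_G(W)$.

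As $Q/K\geq J(S/K)$, the subgroup $Q$ is weakly closed in $\F_j$. We have $\ov G=\Aut_{\F_j/K}(W)$ and $O_p(\ov G)=1$, and $C_G(W)/\Inn(Q)$ is a $p'$-group. For $i\leq j$, the group $Y_{d,i}$ centralizes $W$ modulo $W\cap Y_{d,i-1}K/K$, on which $O^{p'}(G)$ acts as a $p$-group. So $Y_{d,i}\leq Q$.

Put $\hat W=\<Y_{c,j}^G\>$, so that $W=\hat WK/K$. The map $\theta$ of Step~7, with $k=j-1$, factors through $W$. By (B$_j$) for $P=S$, we have $C_W(S)\leq Y_{c,j}Z_2/K$.

\smallskip\noindent(a) \emph{Suppose $Q\leq R_{d,i}$ with $i<j$. Let $U$ be generated by the $G$-conjugates of the image of $Y_{d,i+1}$ in $S/K_{d,i}$. Then $O_p(G/C_G(U))\neq1$.}

Assume not. The group $U$ is centralized by $Q$, and it is abelian and normal in $S/K_{d,i}$. By (B$_i$), $G$ normalizes $Z(S/K_{d,i})$. So $O^{p'}(G)$ centralizes $C_U(S)$. By the splitting in (Q3), there are no non-trivial best offenders on $U$. Hence $J(S/K_{d,i})$ centralizes $U$.

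Thus $R_{d,i}$ is as in Lemma~\ref{crit}(a), and $U$ lies in the corresponding module $Y$. The action of $G$ on $U$ is induced by the normalizer in $\Aut(Y)$, formed in $\F_i/K_{d,i}$, of $Z_{d,i}$ (of $Z(S)$ if $i=1$). The last assertion of Lemma~\ref{crit}(a) now gives a non-trivial normal $p$-subgroup of $G/C_G(U)$, a contradiction.

\smallskip\noindent(b) \emph{$Q$ lies in no $R_{d,i}$ with $i<j$.}

If $Q\leq R_{c,j-1}$, then $W$ is a quotient of the corresponding group $U$, and $C_G(W)/C_G(U)$ is a $p'$-group. This contradicts (a). So $S=QR_{c,j-1}$. Let $N$ be the kernel of $\theta$ on $W$. Then $C_N(S)$ lies in the image of $\prod_{d\neq c}V_d$.

Let $D$ be the kernel of $O^{p'}(\ov G)$ on $W/N$. For $z\in Z$, let $z_0\in C_W(D)$ be the average of $z$ over the cosets in $D$ of the Sylow $p$-subgroup induced by $S$. Then $z\mapsto z_0^{-1}z$ is an $H$-homomorphism from $Z$ to $C_N(S)$. If $j=2$, it is trivial by Step~8. If $j\geq3$, then $O^{p'}(G)$ centralizes $Z_2/Z(S)$. In both cases $D$ centralizes $Z$, so $D=1$.

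By Step~7 and Lemma~\ref{hh}, $\ov G$ has no composition factor of order $p$. Hence neither has $G/\Inn(Q)$, and (b) follows from (a).

\smallskip
By (b), $Q$ maps onto $\prod S/R$, where $R$ runs over the distinct $R_{d,i}$ with $i<j$. By ($*$), $Q$ is $(j-1)$-rigid. Since $[\hat W,Q]\leq Y_{c,j-1}$, we also get $C_W(S)=Z$ and $W\cap Z_2K/K\leq Z$.

\smallskip\noindent(c) \emph{For $x\in\hat W\setminus Y_{c,j}K$, the group $\ker\theta_x$ maps onto $\prod S/R$.}

Otherwise there is a non-zero functional $\alpha$ on $Y_{c,j-1}/Y_{c,j-2}$ such that $\theta_x\alpha$ is a sum of functionals on the groups $S/R$. Multiplying $x$ by an element of $Y_{c,j}$, we can remove the summand belonging to $R_{c,j-1}$. The elements of $W$ having such an expression, without this summand, form an $S$-invariant subgroup. So some $z\in Z\setminus\{1\}$ has one. But $\theta_z\alpha$ is a non-zero functional on $S/R_{c,j-1}$. This contradicts the fact that $Q$ maps onto $\prod S/R$.

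\smallskip
Let $x$ be as in (c), and put $P=\ker\theta_x$. Then $P\unlhd Q$ contains a $j$-generic element and all $Y_{d,i}$ with $i<j$. It is $(j-2)$-rigid by ($*$), but not $(j-1)$-rigid by (B$_{j-1}$). By (E$_{j-1}$) and the weak closure of $Q$, there is $\phi\in G$ with $P^\phi\leq R_{d,j-1}$ for some $d$. By (c), $x^\phi\in Y_{c,j}K$.

A torus element of $R_{c,j-1}$ is transitive on $Z\setminus\{1\}$. So $G$ is transitive on $W\setminus\{1\}$. Hence $W$ is exceptional, and homogeneous for $O^{p'}(\ov G)$. By Lemma~\ref{exc}, (L) holds. Moreover, $O^{p'}(\ov G)$ is either trivial or a single group $\SL_n(q)$ or $\Sp_{2n}(q)$ acting naturally on $W$.

\step{10} We complete the proof of (C$_j$), keeping $K$ and $Z$ as in Step~9. Let $E$ be $(c,j)$-critical, with module $V$ of order $q^2$ and torus element $h$.

First we show that $Z_V=Z$. The element $h$ acts on $Z$ like an element of $H$. So it acts semilinearly over $\FF_{q_c}$, since $H$ preserves the commutator pairing of $Z$ with $S/R_{c,j-1}$. If $Z_V\neq Z$, then $h$ has non-trivial fixed points on $Z$. It then acts as a field automorphism of order $q-1$. This gives $q=|[Z,h]|\geq p^{q-2}$, which is false.

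Next let $E$ be degenerate, with $E/K=V\times C$. We show that $E$ lies in $R_{c,j-1}$ or $R_{c,j-2}$. Lift the involution of $L_0$ to an involution $t\in O^{p'}(\Aut_{\F_j}(E))$, which centralizes $K$. The preimage $\hat C=C_E(t)$ of $C$ is normal in $E$, so it centralizes $\hat V=[E,t]$. Put $A=\hat V\cap Y_{c,j}K$. Then $AK=Y_{c,j}K$, so $\hat C\leq R_{c,j-1}$.

Suppose $E\not\leq R_{c,j-1}$. Step~3 excludes $j=2$. For $j\geq3$, the group $[A,\hat V]\leq\hat V\cap\hat C$ covers $Y_{c,j-1}/Y_{c,j-2}$, and it is centralized by $E=\hat V\hat C$. So $E\leq R_{c,j-2}$.

Now let $E\unlhd S$. Then $h$ has weights $2$, $-1$ and $0$ on $S/E$, $S/R_{c,j-1}$ and $S/R_{c,j-2}$ respectively, and these groups have the same order. So $E$ lies in neither $R_{c,j-1}$ nor $R_{c,j-2}$. In particular, $E$ is not degenerate. If there were two such subgroups, both would contain $J(S/K)$ by Lemma~\ref{two}. This is impossible, because by Step~9 at most one minimal parabolic subgroup of $O^{p'}(\ov G)$ moves $Z$.

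If $E$ exists, let $Y_{c,j+1}$ be generated by the conjugates of $Y_{c,j}$ under $L=O^{p'}(\Aut_{\F_j}(E))$. The group $Y_{c,j+1}/Y_{c,j-1}$ is central in $E/Y_{c,j-1}$. It is an extension of a trivial $L$-module by $V$, and the central involution of $\SL_2(q)$ splits this extension. As $Y_{c,j}/Y_{c,j-1}$ has weight $1$, the trivial summand is zero. So $Y_{c,j+1}/Y_{c,j-1}\cong V$. By the uniqueness of $E$, the group $Y_{c,j+1}$ is $H$-invariant. This proves (C$_j$) and completes the induction.

\step{11} We now reach the final contradiction. All chains are finite. By the assertions (I$_j$), there is an element $y\in S$ which lies in no $R_{c,i}$. We show by downward induction on $j\geq2$ that no $\F_j$-conjugate of $y$ lies in any $R_{c,i}$. For large $j$ this is clear.

Assume it for $j+1$. Suppose an $\F_{j+1}$-conjugate of $y$ lies in a subgroup which is $(c,j)$-mobile for some $c$. Take such a subgroup of maximal order, over all $c$ and all these conjugates. By Alperin's theorem, it is $\F_{j+1}$-conjugate to a $(c,j)$-critical subgroup. By (C$_j$), that subgroup lies in some $R_{c,i}$, a contradiction. So by Alperin's theorem again, every $\F_j$-conjugate of $y$ is an $\F_{j+1}$-conjugate.

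The same argument for $j=1$ shows that every $\F$-conjugate of $y$ is the image of an $\F_2$-conjugate under $\Aut_\F(S)$. As $Z(S)\leq R_c$ for all $c$, no conjugate of $y$ lies in $Z(S)$. This contradicts (Z), and proves Proposition~\ref{key} and Theorem~\ref{main}.\qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary~\ref{trans}]
A transitive system satisfies (Z). Moreover, $S$ has exponent $p$, and $\Aut_\F(S)$ is transitive on $Z(S)\setminus\{1\}$. Write $S=A\times X_1\times\dots\times X_k$ as in Theorem~\ref{main}, and suppose $k\geq1$. Then $Z(S)=S'$, so $A=1$. The subgroups of order $p$ of the form $[x,S]$ are precisely the groups $Z(X_i)$. Their union is invariant under automorphisms, so it equals $Z(S)$. Hence $k=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{blocks}]
Let $(D,b_D)$ be a maximal $B$-subpair. Its Brauer category $\F$ is a saturated fusion system on $D$ by \cite[Theorem~IV.3.2]{AKO}. Each $x\in D$ determines a $B$-subsection $(x,b_x)$ with $(\<x\>,b_x)\leq(D,b_D)$. As this subsection is major, $x$ is $\F$-conjugate into $Z(D)$. This is shown in the proof of \cite[Corollary~2]{Henke}, which does not use that $p=2$. So $\F$ satisfies (Z), and Theorem~\ref{main} applies.
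\end{proof}

\end{document}
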